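# The Grojnowski–Nakajima theorem from Newton's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grojnowski and Nakajima showed that the cohomology of the Hilbert schemes of points on a surface is a Fock space. We give a short proof. Intersecting with the symmetric powers of two transverse curves identifies the top-dimensional cycles on $X^{[n]}\times_{S^nX}X^{[n]}$ with symmetric polynomials, and the diagonal becomes the elementary symmetric polynomial $e_n$. Newton's expansion of $e_n$ in power sums then shows that the expected classes span the cohomology, and determines their inner products. Göttsche's formula, the Heisenberg relations and the Ellingsrud–Strømme intersection number are not used; they follow as corollaries.

## 1. Introduction

### The theorem

Let $X$ be a smooth connected complex projective surface. Let $X^{[n]}$ be its Hilbert scheme of $n$ points and $\pi:X^{[n]}\to S^nX$ the Hilbert–Chow morphism. Cohomology and Chow groups have rational coefficients. Tensor products, symmetric algebras and permutations obey the Koszul sign rule. Put
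$$\mathbb H=\bigoplus_{n\ge0}H^*(X^{[n]}),$$
with the orthogonal sum of the Poincaré pairings $(y,z)=\int yz$.

Let $\Lambda_{ab}\subset (X^{[a]}\times X^{[b]})\times X^{[a+b]}$ be the closure of the set of triples $(\xi,\eta,\xi\sqcup\eta)$ with $\xi,\eta$ reduced and disjoint. Following Grojnowski [Gr, §3], define a product on $\mathbb H$ by these correspondences and a coproduct by their transposes.

The locus $\{(x,\xi):\pi(\xi)=mx\}\subset X\times X^{[m]}$ has dimension $m+1$ (Lemma 2 below). Its fundamental cycle defines a map
$$r_m:H^*(X)\to H^*(X^{[m]}).$$
For a submanifold $Z\subset X$, the class $r_m([Z])$ is denoted $r^Z_m$ in [Gr].

Let $V=H^*(X)$, and let $V_m=\{\alpha_m:\alpha\in V\}$ be a copy of $V$ of weight $m$. The *Fock space* is the free supercommutative algebra
$$F=\operatorname{Sym}(V_1\oplus V_2\oplus\cdots).$$
It is a Hopf algebra in which the $\alpha_m$ are primitive. It has a unique bilinear form such that $(1,1)=1$, different weights are orthogonal, product and coproduct are adjoint, and
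$$(\alpha_m,\beta_m)=(-1)^{m-1}m\,(\alpha,\beta).$$

**Theorem** (Grojnowski [Gr, Theorem 7, with Theorem 2 and Proposition 6]; Nakajima [N1]). *The assignment $\alpha_m\mapsto r_m(\alpha)$ extends to a graded isomorphism $\Phi:F\to\mathbb H$ preserving products, coproducts and bilinear forms. Thus $\mathbb H$ is a commutative and cocommutative Hopf superalgebra, freely generated by the spaces $r_m(V)$. It is the Fock space modeled on the lattice $H^*(X,\mathbb Z)/\mathrm{torsion}$.*

The sign $(-1)^{m-1}$ does not appear in [Gr]. With the complex coefficients used there, it is removed by replacing $r_m$ with $(\sqrt{-1})^{m-1}r_m$. Over $\mathbb Q$, it is removed by multiplying the pairing on each $H^*(X^{[n]})$, including $n=1$, by $(-1)^n$.

This theorem is the main result of [Gr]. The separate higher-rank statement announced in [Gr, §5] is not considered here.

### Previous proofs

The paper [Gr] is an announcement. The standard complete proof has three parts.

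1. **Commutation relations.** Nakajima [N1], [N2, Ch. 8] proves the Heisenberg relations, up to constants, by dimension estimates on composites of nested correspondences.
2. **The constants $(-1)^{m-1}m$.** Ellingsrud and Strømme computed these in [ES2]. Grojnowski's method, carried out in [N2, Ch. 9], obtains them from the commutation relations and a study of the components of $\pi^{-1}(S^nC)$ for a curve $C$. Lehn [Le] gives another derivation.
3. **Generation.** One compares dimensions with Göttsche's formula. That formula was proved from results on punctual Hilbert schemes [Br, ES1], together with the Weil conjectures [Gö], the decomposition theorem [GS], or mixed Hodge theory [Ch].

The most elementary treatments of generation that I know are due to de Cataldo and Migliorini. In [dCM1] they start from Nakajima's relations, treat the bidisc, and globalize by sheaf theory. In [dCM2] they work with cycles. There injectivity uses [ES2], and surjectivity is proved stratum by stratum using the cell decompositions of [ES1]. In [dCM3] they obtain such cycle identities for general semismall maps from the decomposition theorem.

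### What is new

The new step is a direct proof of the decomposition of the diagonal of $X^{[n]}$, with its exact coefficients (Proposition 4). The identity itself is known from de Cataldo and Migliorini's work, where it rests on the results above. Here it is proved first, from a count of components and explicit transverse intersections. It then replaces all three parts of the standard proof.

The only theorem on Hilbert schemes of surfaces that we assume is Fogarty's [Fo]: *$X^{[n]}$ is a smooth irreducible projective variety of dimension $2n$, and $\pi$ is a morphism.* Otherwise we use basic intersection theory, Bertini's theorem and elementary facts on symmetric polynomials. No nested Hilbert schemes, torus actions, cell decompositions or excess intersection computations are needed. We also prove the weak form of Briançon's theorem that we use.

Several ideas are borrowed.

- The cycles $\Gamma_\lambda$ and the dimension argument for their orthogonality are from [dCM2].
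- Composing top-dimensional cycles on a fibre product is the method of [CG, dCM3].
- Symmetric powers of curves were used to find the constants in [Gr] and [N2, Ch. 9]. Our Lemma 3 is a variant of [N2, Lemma 9.21].
- Lemma 1 uses the Jordan-type stratification of commuting nilpotent matrices, as in [Ba, Bs].

## 2. Conventions

Fix $n\geq 1$ and put $S=S^nX$. Fibre products over $S$ have their reduced structure. A *top component* is an irreducible component of maximal dimension. If $\dim Y\le d$, the $d$-dimensional components of $Y$ form a basis of the Chow group $A_d(Y)$.

Let $M,N,P$ be smooth irreducible varieties, proper over $S$. A *correspondence from $M$ to $N$* is a class $\gamma\in A_*(M\times_SN)$. If $\delta$ is a correspondence from $N$ to $P$, the refined intersection of $\gamma\times P$ and $M\times\delta$ in $M\times N\times P$ is a class on $M\times_SN\times_SP$. Its pushforward to $M\times_SP$ is $\delta\circ\gamma$. Thus
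$$\dim(\delta\circ\gamma)=\dim\gamma+\dim\delta-\dim N.$$

We use the following standard properties [Fu, §§8.1, 8.2, 16.1, 19.2]; see also [CH, §2].

- Composition is associative, is reversed by transposition $\gamma\mapsto\gamma^t$, and has the diagonal $\Delta$ as its unit.
- Composition commutes with restriction to open subsets of $M$. A generically transverse component of the intersection has multiplicity one.
- Identify a morphism $f$ over $S$ with its graph. Then $f\circ\gamma$ is the pushforward of $\gamma$ along $f$, and $\delta\circ f$ is the refined pullback of $\delta$ along $f$.
- Correspondences act on cohomology compatibly with composition, and $\gamma^t$ acts as the adjoint of $\gamma$.

Let $\lambda=(\lambda_1,\dots,\lambda_\ell)$ be a sequence of positive integers with sum $n$ and length $\ell=\ell(\lambda)$. We write $\lambda\vdash n$ if it is a partition, that is, nonincreasing. Let $X^\lambda$ be $X^\ell$ equipped with the finite map
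$$X^\lambda\to S,\qquad (x_1,\dots,x_\ell)\mapsto\sum\lambda_ix_i.$$
Let $X^\lambda_\circ$ be the open set where the $x_i$ are distinct. Put
$$G_\lambda=\{\sigma\in\mathfrak S_\ell:\sigma\lambda=\lambda\},\qquad c_\lambda=\prod_i(-1)^{\lambda_i-1}\lambda_i .$$

In variables $t_1,\dots,t_k$, let $e_n$ be the $n$th elementary symmetric polynomial, $p_m=\sum_jt_j^m$, and $p_\lambda=\prod_ip_{\lambda_i}$. If $k\ge n$, the $p_\lambda$ with $\lambda\vdash n$ are linearly independent [Ma, I.2]. Expanding $\prod_j(1+t_j)=\exp\sum_m(-1)^{m-1}p_m/m$ gives Newton's formula
$$e_n=\sum_{\lambda\vdash n}\frac{p_\lambda}{c_\lambda|G_\lambda|}.\tag{1}$$

## 3. Counting components

**Lemma 1.** *The variety $B_m$ of length $m$ subschemes of $X$ supported at a given point has dimension $m-1$ and a unique top component.*

*Proof.* The variety $B_m$ depends only on the completed local ring. We may therefore take the point to be the origin of $\mathbb C^2$, with coordinates $u,v$. Sort the $\xi\in B_m$ by the Jordan type of multiplication by $u$ on $\mathcal O_\xi$. There are finitely many types.

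Fix a nilpotent $m\times m$ Jordan matrix $J$ with $k$ blocks. Let $Z$ be the algebra of matrices commuting with $J$, and $N\subset Z$ the closed cone of nilpotent elements. The block diagonal matrices that are scalar on each block form a $k$-dimensional subspace of $Z$ meeting $N$ only in $0$. Hence $\dim N\le\dim Z-k$.

Let $T\subset N\times\mathbb C^m$ be the open set of pairs $(K,w)$ with $\mathbb C[J,K]w=\mathbb C^m$. Sending $(K,w)$ to the ideal $\{f:f(J,K)w=0\}$ defines a morphism $T\to B_m$. Its image is the set of subschemes of type $J$.

The group $Z^\times$ acts on $T$ by $g(K,w)=(gKg^{-1},gw)$ and preserves the fibres. The action is free, since a matrix that commutes with $J,K$ and fixes $w$ is the identity. So the image has dimension at most
$$\dim N+m-\dim Z\le m-k.$$

For $k\ge2$ this is less than $m-1$. For $k=1$ the ideals are exactly
$$(u^m,\ v-a_1u-\dots-a_{m-1}u^{m-1}),$$
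and these form an irreducible family of dimension $m-1$. ∎

**Lemma 2.**

**(a)** *$X^\lambda\times_SX^{[n]}$ has dimension $n+\ell(\lambda)$ and a unique top component $\Gamma_\lambda$. This component dominates $X^\lambda$.*

**(b)** *$X^{[n]}\times_SX^{[n]}$ has dimension $2n$, with one top component for each partition of $n$.*

**(c)** *For $\lambda,\mu\vdash n$, the variety $X^\lambda\times_SX^\mu$ has dimension at most $\ell(\lambda)+\ell(\mu)$. Components of that dimension occur only for $\lambda=\mu$, and are then the graphs of the elements of $G_\lambda$.*

*Proof.* The fibre of $\pi$ over a cycle with $r$ distinct points is a product of $r$ varieties $B_m$. By Lemma 1 it has dimension $n-r$ and a unique top component.

We use the following observation. Suppose $T$ is irreducible and every fibre of $Y\to T$ has dimension $d$ and a unique top component. Then $Y$ has dimension $d+\dim T$ and a unique top component. Indeed, each top component of $Y$ dominates $T$, and two of them would give two top components in a general fibre.

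(a) The locus in $X^\lambda$ with exactly $r$ distinct points has dimension $2r$. Its preimage has dimension $2r+(n-r)=n+r$. This is largest for $r=\ell(\lambda)$, where the locus is the irreducible variety $X^\lambda_\circ$. Apply the observation.

(b) The variety $S$ is the disjoint union of the images of the $X^\lambda_\circ$ for $\lambda\vdash n$. These strata are irreducible of dimension $2\ell(\lambda)$. The fibres over such a stratum have dimension $2(n-\ell(\lambda))$ and a unique top component. So the preimage of each stratum has dimension $2n$ and a unique top component.

(c) The fibre product is finite over both factors. A component of dimension at least $\ell(\lambda)+\ell(\mu)$ must therefore have dimension $2\ell(\lambda)=2\ell(\mu)$ and dominate both. Its general point $(x,y)$ lies in $X^\lambda_\circ\times X^\mu_\circ$ and satisfies $\sum\lambda_ix_i=\sum\mu_jy_j$. Hence $\lambda=\mu$, and $y=\sigma x$ for some $\sigma\in G_\lambda$. ∎

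We regard $\Gamma_\lambda$ as a correspondence from $X^\lambda$ to $X^{[n]}$. In particular, $\Gamma_{(m)}$ induces $r_m$. A permutation $\sigma\in\mathfrak S_\ell$ gives an isomorphism $X^\lambda\to X^{\sigma\lambda}$ over $S$, so uniqueness in (a) gives
$$\Gamma_{\sigma\lambda}\circ\sigma=\Gamma_\lambda.\tag{2}$$

## 4. The diagonal

Let $C\subset X$ be a smooth connected closed curve. Then $C^{[n]}=S^nC$ is smooth of dimension $n$. Let $i_C:C^{[n]}\to X^{[n]}$ be the inclusion. Projection to $X^\lambda$ identifies $C^{[n]}\times_SX^\lambda$ with $C^\ell$.

**Lemma 3.** $\ \Gamma_\lambda^t\circ i_C=[C^\ell]$.

*Proof.* The left side is the intersection of $\Gamma_\lambda$ with $X^\lambda\times C^{[n]}$ in $X^\lambda\times X^{[n]}$. It is an $\ell$-dimensional class on the irreducible variety $C^\ell$. So it suffices to show that the two varieties meet transversally at one point of $C^\ell$.

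Take distinct points $x_1,\dots,x_\ell\in C$. Identify an analytic neighbourhood of $\{x_1,\dots,x_\ell\}$ with an open subset of $\mathbb C^2$, with coordinates $u,v$, so that $C=\{v=0\}$.

For $\xi\in X^{[n]}$ near the divisor $\sum\lambda_ix_i$ of $C$, the functions $1,u,\dots,u^{n-1}$ form a basis of $\mathcal O_\xi$. The ideal of $\xi$ is therefore uniquely of the form
$$(f(u),\ v-g(u)),\qquad f\text{ monic of degree }n,\quad\deg g<n.$$
The coefficients of $f$ and $g$ are local coordinates on $X^{[n]}$, and $C^{[n]}$ is given by $g=0$.

Let $(u_i,v_i)$ be the coordinates on $X^\lambda$. Then $X^\lambda\times_SX^{[n]}$ is locally given by
$$f(u)=\prod_i(u-u_i)^{\lambda_i},\qquad v_i=g(u_i).$$
This is a submanifold with coordinates $u_1,\dots,u_\ell$ and the $n$ coefficients of $g$. It has dimension $n+\ell$, so it is an open piece of $\Gamma_\lambda$. Since the coefficients of $g$ are among its coordinates, it meets $\{g=0\}$ transversally. ∎

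**Proposition 4.** *In $A_{2n}(X^{[n]}\times_SX^{[n]})$,*
$$\Delta=\sum_{\lambda\vdash n}\frac{\Gamma_\lambda\circ\Gamma_\lambda^t}{c_\lambda|G_\lambda|}.\tag{3}$$

*Proof.* By Bertini's theorem, two general hypersurface sections of large degree are smooth connected curves $C,D\subset X$ meeting transversally in $k\ge n$ points $q_1,\dots,q_k$.

The fibre product $C^{[n]}\times_SD^{[n]}$ is the finite set of effective cycles $\sum m_jq_j$ of degree $n$. Write such a cycle as the monomial $\prod t_j^{m_j}$. This identifies $A_0(C^{[n]}\times_SD^{[n]})$ with the space of homogeneous polynomials of degree $n$. Define a linear map
$$\chi:A_{2n}(X^{[n]}\times_SX^{[n]})\to\mathbb Q[t_1,\dots,t_k],\qquad\chi(\gamma)=i_D^t\circ\gamma\circ i_C.$$

The class $\chi(\Delta)$ is the intersection of $C^{[n]}$ and $D^{[n]}$ in $X^{[n]}$. A family of subschemes lies in both $C$ and $D$ exactly when it lies in $C\cap D$. The scheme-theoretic intersection is therefore $(C\cap D)^{[n]}$. As $C\cap D$ is finite and reduced, this is the reduced set of $n$-element subsets of $\{q_1,\dots,q_k\}$. So the intersection is transverse, and
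$$\chi(\Delta)=e_n.$$

By Lemma 3,
$$\chi(\Gamma_\lambda\circ\Gamma_\lambda^t)=(\Gamma_\lambda^t\circ i_D)^t\circ(\Gamma_\lambda^t\circ i_C)=[D^\ell]^t\circ[C^\ell].$$
The subvarieties $C^\ell$ and $D^\ell$ of $X^\lambda$ meet transversally in the points $(q_{j_1},\dots,q_{j_\ell})$, with repetitions allowed. Such a point contributes the monomial $t_{j_1}^{\lambda_1}\cdots t_{j_\ell}^{\lambda_\ell}$. Summing,
$$\chi(\Gamma_\lambda\circ\Gamma_\lambda^t)=p_\lambda.$$

The $p_\lambda$ are linearly independent, so the rank of $\chi$ is at least the number of partitions of $n$. By Lemma 2(b), that number is the dimension of the source. Hence $\chi$ is injective. By (1), the two sides of (3) have the same image under $\chi$, so they are equal. ∎

## 5. Proof of the theorem

### Inner products

We claim that for $\lambda,\mu\vdash n$,
$$\Gamma_\mu^t\circ\Gamma_\lambda=\delta_{\lambda\mu}\,c_\lambda\sum_{\sigma\in G_\lambda}\sigma.\tag{4}$$

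The left side has dimension $\ell(\lambda)+\ell(\mu)$. By Lemma 2(c), it vanishes for $\lambda\ne\mu$ and has the form $\sum_{\sigma\in G_\lambda} b_\sigma\sigma$ for $\lambda=\mu$. By (2) it is invariant under right composition with $G_\lambda$, so all the $b_\sigma$ equal one number $b$.

Compose (3) on the right with $\Gamma_\lambda$. Only the term indexed by $\lambda$ survives, and we get
$$\Gamma_\lambda=\frac{b}{c_\lambda|G_\lambda|}\sum_{\sigma\in G_\lambda}\Gamma_\lambda\circ\sigma=\frac b{c_\lambda}\,\Gamma_\lambda.$$
The class $\Gamma_\lambda$ is nonzero, being a top component. So $b=c_\lambda$, which proves (4).

### Products

Let $\lambda,\mu$ be sequences with sums $a,b$, where $a+b=n$, and let $\nu=(\lambda,\mu)$ be their concatenation. Map $X^{[a]}\times X^{[b]}$ to $S$ by adding cycles. We claim that
$$\Lambda_{ab}\circ(\Gamma_\lambda\times\Gamma_\mu)=\Gamma_\nu.\tag{5}$$

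Since $\dim\Lambda_{ab}=2n$, the left side has dimension $n+\ell(\nu)$. By Lemma 2(a) it is a multiple of $\Gamma_\nu$, and the multiple can be computed over $X^\nu_\circ$.

Over $X^\nu_\circ$, the cycle $\Gamma_\lambda\times\Gamma_\mu$ involves only pairs $(\xi,\eta)$ with disjoint supports. On the open set of such pairs, disjoint union is a morphism. There $\Lambda_{ab}$ is its graph, because reduced pairs are dense by Fogarty's theorem. The composite is thus the pushforward of the irreducible variety $\Gamma_\lambda\times\Gamma_\mu$ under
$$(x,\xi,\eta)\mapsto(x,\xi\sqcup\eta).$$
This map is injective, since $x$ determines the supports of $\xi$ and $\eta$. So the multiple is $1$, which proves (5).

### The isomorphism

Identify $H^*(X^\lambda)$ with $V^{\otimes\ell}$ by the Künneth formula. For $y=\alpha^1\otimes\dots\otimes\alpha^\ell$, put
$$y_\lambda=\alpha^1_{\lambda_1}\cdots\alpha^\ell_{\lambda_\ell}\in F,$$
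and extend linearly in $y$. By the definition of a symmetric algebra, $F$ is the quotient of $\bigoplus_\lambda H^*(X^\lambda)$, summed over all sequences, by the relations $(\sigma y)_{\sigma\lambda}=y_\lambda$. Its weight $n$ part is therefore the direct sum, over $\lambda\vdash n$, of the $G_\lambda$-coinvariants of $H^*(X^\lambda)$.

Iterating the adjunction between product and coproduct shows that the pairing of two monomials in $F$ is the sum over all matchings of their factors. For partitions $\lambda,\mu$ this reads
$$(y_\lambda,z_\mu)=\delta_{\lambda\mu}\,c_\lambda\sum_{\sigma\in G_\lambda}(\sigma y,z).\tag{6}$$

Define
$$\Phi(1)=1,\qquad\Phi(y_\lambda)=\Gamma_\lambda(y).$$
This is well defined by (2). It preserves weight and parity, and sends $\alpha_m$ to $r_m(\alpha)$.

- **$\Phi$ is surjective.** By (3), every class in $H^*(X^{[n]})$ is a sum of classes in the images of the $\Gamma_\lambda$.
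- **$\Phi$ is injective.** Suppose $\sum_{\lambda\vdash n}\Gamma_\lambda(y^\lambda)=0$. Applying $\Gamma_\lambda^t$ and (4) gives $\sum_{\sigma\in G_\lambda}\sigma y^\lambda=0$. So each $y^\lambda$ vanishes in the coinvariants.
- **$\Phi$ preserves the forms.** We have $(\Gamma_\lambda y,\Gamma_\mu z)=(\Gamma_\mu^t\Gamma_\lambda y,z)$, which equals (6) by (4).
- **$\Phi$ preserves products.** This is (5). Products with $1$ are preserved because $\Lambda_{0n}$ and $\Lambda_{n0}$ are diagonals.
- **$\Phi$ preserves coproducts.** On both sides the coproduct is adjoint to the product, and the Poincaré pairing is nondegenerate on each finite-dimensional space $H^*(X^{[n]})$.

The Hopf algebra axioms, commutativity and cocommutativity hold in $F$, so they hold in $\mathbb H$. This proves the theorem. ∎

## 6. Consequences

Nothing in this section is needed for the proof above.

**Heisenberg relations.** For $m>0$, let $\mathfrak a_{-m}(\alpha)$ be multiplication by $r_m(\alpha)$, and let $\mathfrak a_m(\alpha)$ be its adjoint in the super sense. Under $\Phi$, the latter is the superderivation of $F$ with $\beta_k\mapsto(\alpha_m,\beta_k)$. Hence operators with indices of the same sign supercommute, and for $m,k>0$,
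$$[\mathfrak a_m(\alpha),\mathfrak a_{-k}(\beta)]=\delta_{mk}(-1)^{m-1}m\,(\alpha,\beta).$$
So $\mathbb H$ is the irreducible Fock module. The vertex algebra of [Gr, §4] is obtained from it by the standard lattice construction, as in that paper.

These are Nakajima's operators, up to sign conventions. His creation operator is defined by the cycle $Q$ of triples $(x,\xi,\xi')$ with $\xi\subset\xi'$ and $\pi(\xi')=\pi(\xi)+mx$. Where $x\notin\xi$, it adjoins to $\xi$ a disjoint subscheme $\eta$ with $(x,\eta)\in\Gamma_{(m)}$. The proof of (5) uses only this open set, so it also gives
$$Q\circ(\Delta_X\times\Gamma_\mu)=\Gamma_{(m,\mu)}.$$
The images of the $\Gamma_\mu$ span $\mathbb H$, so $Q(\alpha\otimes y)=r_m(\alpha)\,y$ for all $y\in\mathbb H$.

**Göttsche's formula.** The correspondence $\Gamma_\lambda$ raises cohomological degree by $2\sum(\lambda_i-1)$. Counting monomials in $F$ gives
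$$\sum_{n,d}b_d(X^{[n]})z^dq^n=\prod_{m\ge1}\prod_{j=0}^4\bigl(1-(-1)^jz^{2m-2+j}q^m\bigr)^{-(-1)^jb_j(X)}.$$

**The Ellingsrud–Strømme number.** The main result of [ES2] is the special case
$$(r_n(1),r_n([\mathrm{pt}]))=(-1)^{n-1}n.$$

**Classes of curves.** Let $C$ be a smooth connected curve in $X$. Applying (3) to $[C^{[n]}]$ and using Lemma 3 gives
$$\sum_n[C^{[n]}]z^n=\exp\sum_{m\ge1}\frac{(-1)^{m-1}}m\,r_m([C])\,z^m.$$
This series is group-like. For any two such curves $C,D$, it follows that
$$\sum_n([C^{[n]}],[D^{[n]}])\,z^n=(1+z)^{C\cdot D}.$$
After multiplying the pairings by $(-1)^n$ as in §1, this is [Gr, Proposition 4].

**Open surfaces.** The proofs of (3), (4) and (5) apply to any smooth connected quasi-projective surface. One chooses $C$ and $D$ generally in a smooth projective compactification, so that they do not meet on the boundary. All the correspondences are proper over both factors, so they act on $H^*$ and on $H^*_c$. The argument of §5 shows that $\Phi$ is an algebra isomorphism for either theory, and an isometry for $H^*_c$. This includes the affine and ALE surfaces discussed in [Gr].
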